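# Locality and Singular Metrics in Quasi-Hermitian Quantum Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Barnett proved that quasi-Hermitian strategies do not increase the tensor product value of a nonlocal game when the metric operator is bounded and bounded below. Dieudonné's definition of quasi-Hermiticity does not require the lower bound, and some standard models do not satisfy it. This paper determines the correlations of the quasi-Hermitian tensor product model without that bound: they are exactly the commuting operator correlations.

A single trace-class metric gives every nonlocal game its commuting operator value. Since MIP\* = RE, there is a game which quasi-Hermitian players win with certainty and Hermitian tensor product players win with probability at most 1/2. Arbitrarily weak non-Hermiticity on one side already gives an advantage. If the measurements are within δ of their adjoints, the advantage is at most of order δ², and this order is attained.

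Barnett's theorem is also made constructive and extended to all metrics of finite Schmidt rank.

## 1 Outline

Does a tensor product of Hilbert spaces restrict correlations once the inner product is allowed to vary?

The central locality result of Barnett's thesis [1, §5.4] says that it does, provided the metric is bounded and bounded below. The thesis adopts the lower bound for technical convenience and does not claim it is physically necessary [1, §2.5.2]. The imaginary cubic oscillator, for example, has a bounded metric but no bounded metric with a bounded inverse [5].

This paper removes the lower bound. The findings are as follows.

- The equivalence with Hermitian theory persists for metrics of finite Schmidt rank. In that case and in Barnett's, the equivalent Hermitian state is an explicit vector (Theorem 3.1).
- For general metrics, the tensor product model reproduces the entire commuting operator model. This is the main result (Theorem 4.3). Neither of the two bounds on the metric can be dropped from Barnett's theorem (Corollaries 4.4 and 4.5).
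- Every von Neumann factor, including those of types II and III, is generated by local quasi-Hermitian observables (Theorem 4.6).
- The advantage over Hermitian strategies obeys a sharp quadratic law in the strength of the non-Hermiticity (Theorem 5.1).
- Without completing the state space, one obtains the whole relative interior of the commuting operator correlations, but only the finite-dimensional synchronous ones (Theorems 4.3 and 6.1).

## 2 Introduction

### 2.1 Quasi-Hermiticity

All Hilbert spaces are separable, and inner products are linear in the second argument.

**Definition 2.1** ([3]). A *metric* on $\mathcal H$ is a bounded, positive, injective operator $\eta$. A bounded operator $O$ is *quasi-Hermitian* if $\eta O=O^\dagger\eta$. The *physical Hilbert space* $\mathcal H_\eta$ is the completion of $\mathcal H$ in the inner product $\langle\psi|\phi\rangle_\eta=\langle\psi|\eta\phi\rangle$. A *state* is a unit vector in $\mathcal H_\eta$. It is *proper* if it belongs to $\mathcal H$.

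Proper states are dense among all states. If $\eta$ is bounded below, every state is proper. The map $\eta^{1/2}$ extends to a unitary from $\mathcal H_\eta$ onto $\mathcal H$.

The first part of the next lemma is due to Krein, Lax and Dieudonné [3, 6, 7]. Write $\operatorname{Re}O=(O+O^\dagger)/2$ and $\operatorname{Im}O=(O-O^\dagger)/2\mathfrak i$.

**Lemma 2.2.** *A quasi-Hermitian operator $O$ extends to a Hermitian operator on $\mathcal H_\eta$ of norm at most $\|O\|$. Equivalently, there is a bounded Hermitian $\hat O$ on $\mathcal H$ with $\hat O\eta^{1/2}=\eta^{1/2}O$ and $\|\hat O\|\le\|O\|$. If $\operatorname{Re}O\le\beta$, then $\hat O\le\beta$.*

*Proof.* Let $\psi$ be a proper state. The Cauchy–Schwarz inequality gives $\|O\psi\|_\eta^2\le\|O^2\psi\|_\eta$. Iterating,
$$\|O\psi\|_\eta^{2^n}\le\|O^{2^n}\psi\|_\eta\le\|\eta\|^{1/2}\|O\|^{2^n}\|\psi\|.$$
Taking roots and letting $n\to\infty$ proves the norm bound. For $s>0$, apply that bound to $O+s$:
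$$\hat O+s\le\|O+s\|\le(s^2+2s\beta+\|O\|^2)^{1/2}.$$
Subtract $s$ and let $s\to\infty$. ∎

The extension to $\mathcal H_\eta$ is denoted by the same symbol as $O$. It preserves all algebraic relations.

### 2.2 Nonlocal Games

A *scenario* gives Alice and Bob finite sets of questions, $x$ and $y$. Each question has a finite set of at least two answers, $a$ or $b$. A *correlation* is a family of probability distributions $p(a,b|x,y)$. It is *synchronous* if the players have the same questions and answers, and $p(a,b|x,x)=0$ for $a\ne b$.

Hermitian projective measurements and a vector state define four convex sets of correlations.

- $C_q$ arises from finite-dimensional tensor products.
- $C_{qs}$ arises from arbitrary tensor products. By Naimark dilation, allowing positive operator valued measures (POVMs) does not enlarge it.
- $C_{qa}$ is the common closure of $C_q$ and $C_{qs}$.
- $C_{qc}$ arises from mutually commuting measurements on one Hilbert space. It is closed [8].

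A *game* $G$ consists of a question distribution $\mu$ and a payoff $V$ with values in $[0,1]$. The value of a correlation is
$$\omega(G;p)=\sum_{x,y,a,b}\mu(x,y)V(a,b|x,y)\,p(a,b|x,y).$$
Its maxima over $C_{qa}$ and $C_{qc}$ are denoted by $\omega_{\rm ten}(G)$ and $\omega_{\rm co}(G)$.

**Definition 2.3.** Let $\eta$ be a metric on $\mathcal H=\mathcal H_A\otimes\mathcal H_B$. A *local measurement* for Alice is a finite family of bounded, mutually annihilating idempotents $P_a$ on $\mathcal H_A$, summing to $\mathbb 1$, such that each $P_a\otimes\mathbb 1$ is quasi-Hermitian. Bob's local measurements $Q_b$ are defined in the same way.

A *quasi-Hermitian strategy* consists of a metric, one local measurement per question, and a state $\psi$. Its correlation is
$$p(a,b|x,y)=\langle\psi|(P^x_a\otimes Q^y_b)\psi\rangle_\eta .$$
Its *non-Hermiticity* is the largest value of $\|P-P^\dagger\|$ among the idempotents of both players.

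Let $\hat C_{qh}$ be the set of these correlations, and let $C_{qh}$ be the subset arising from proper states. Let $\omega_\eta(G)$ be the supremum of the value for a fixed metric. This supremum is unchanged if only proper states are allowed. By Lemma 2.2, local measurements extend to commuting Hermitian measurements on $\mathcal H_\eta$, so
$$C_{qs}\subseteq C_{qh}\subseteq\hat C_{qh}\subseteq C_{qc}.\tag{1}$$

The strict separations in this paper rely on the following results.

**Theorem 2.4.**

1. *There is a game with $\omega_{\rm co}(G)=1$ and $\omega_{\rm ten}(G)\le 1/2$* [10].
2. *In some scenario, $C_{qc}\setminus C_{qa}$ contains a synchronous correlation* ([10] with [11, Cor. 3.8]).
3. *In some scenario, $C_{qa}\setminus C_q$ contains a synchronous correlation* [11, §4].

### 2.3 Literature Review

Quasi-Hermitian quantum theory originates in [4]. Bell inequalities and subsystems in this setting were examined in [13, 14, 15], and local observable algebras in [2]. The strongest result on nonlocal games that I know of is Barnett's [1], whose equivalent state comes from the Hahn–Banach theorem.

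That a change of metric can make a product vector violate a Bell inequality was observed for two qubits in [16]. Acín et al. [17] obtain all no-signalling correlations from tensor product measurements by giving up positivity of the state. Here the inner product is positive-definite, and all states give valid probabilities.

Section 4 combines three familiar tools:

- the description of measurements by free products of cyclic groups [8, 9];
- the moment matrices of Navascués, Pironio and Acín [18];
- an imaginary gauge transformation of the kind used by Hatano and Nelson [19].

The new step is to use a damped moment matrix as a metric on a tensor product.

## 3 Local Equivalence with Hermitian Theory

This section gives two conditions under which a metric produces no new correlations. An operator has *finite Schmidt rank* if it is a finite sum of tensor products of bounded operators. This always holds when one of the two spaces is finite-dimensional.

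For a unit vector $v\in\mathcal H_B$, define the *slice*
$$\eta_v=(\mathbb 1\otimes\langle v|)\,\eta\,(\mathbb 1\otimes|v\rangle).$$
It is a metric on $\mathcal H_A$. If $O_A\otimes\mathbb 1$ is quasi-Hermitian, then $\eta_vO_A=O_A^\dagger\eta_v$. Slices on $\mathcal H_B$ are defined symmetrically. Barnett uses slices in the same way in [1, §5.3].

**Theorem 3.1.** *Suppose $\eta$ is bounded below or has finite Schmidt rank. There is an isometry $U:\mathcal H_\eta\to\mathcal H_A\otimes\mathcal H_B$ such that every quasi-Hermitian $O_A\otimes\mathbb 1$ satisfies*
$$U(O_A\otimes\mathbb 1)=(h_A\otimes\mathbb 1)U$$
*for a Hermitian $h_A$, and likewise for Bob. Every correlation of $\eta$ belongs to $C_{qs}$ and is realized on the same local spaces. If $\eta$ is bounded below, $U$ is unitary.*

*Proof.* The first step is to find sums of slices, $\xi_A$ and $\xi_B$, such that $\eta\le C\xi$, where $\xi=\xi_A\otimes\xi_B$ and $C$ is a constant. If $\eta$ is bounded below, so is every slice, and any pair of slices will do.

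Otherwise, write $\eta=\sum_{i=1}^r\alpha_i\otimes\beta_i$ with $r$ minimal, so that both families are linearly independent. The vectors $(\langle v|\beta_iv\rangle)_i$ span $\mathbb C^r$, because an operator with vanishing quadratic form is zero. Hence every $\alpha_i$ is a linear combination of slices, and symmetrically so is every $\beta_i$. Thus
$$\eta=\sum_{i,j}c_{ij}\,\alpha_i'\otimes\beta_j'$$
for finitely many slices $\alpha'_i,\beta'_j$. Taking Hermitian parts, we may assume the $c_{ij}$ are real. Now choose $\xi_A=\sum_i\alpha'_i$, $\xi_B=\sum_j\beta'_j$ and $C=\max|c_{ij}|$.

In either case, there is a bounded $D\ge0$ with $\eta=\xi^{1/2}D\xi^{1/2}$. Lemma 2.2, applied to $\xi_A$, gives a Hermitian $h_A$ with $h_A\xi_A^{1/2}=\xi_A^{1/2}O_A$. With $O=O_A\otimes\mathbb 1$ and $h=h_A\otimes\mathbb 1$,
$$\xi^{1/2}Dh\,\xi^{1/2}=\eta O=O^\dagger\eta=\xi^{1/2}hD\,\xi^{1/2}.$$
Since $\xi^{1/2}$ is injective with dense range, $D$ commutes with $h$. Therefore
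$$U\psi=D^{1/2}\xi^{1/2}\psi$$
defines an isometry on $\mathcal H_\eta$ with $UO=hU$. The same argument applies to Bob.

The assignment $O_A\mapsto h_A$ preserves algebraic relations, so it maps local measurements to Hermitian projective measurements. The equivalent state is $U\psi$. If $\eta$ is bounded below, then $D$ and $\xi$ are invertible and $U$ is onto. ∎

## 4 The Commuting Operator Model on a Tensor Product

This section proves that the last inclusion in (1) is an equality. The local observables are fixed first, and the correlation is then encoded in the metric.

### 4.1 Model

Choose a finite or countable family of integers $k_i\ge2$ and numbers $t_i>0$ with $\sum_it_i<1$. Let $\Gamma$ be the free product of the cyclic groups $\mathbb Z_{k_i}$, with generators $u_i$ and identity $e$. The group algebra contains the Hermitian idempotents
$$\Pi^i_a=\frac1{k_i}\sum_{n=0}^{k_i-1}\exp(-2\pi\mathfrak i\,an/k_i)\,u_i^n,\qquad a=1,\dots,k_i .$$
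Specifying a unitary representation of $\Gamma$ is the same as specifying, for each $i$, a projective measurement with $k_i$ outcomes.

Set $r_i=\sqrt{t_i/(k_i-1)}$. Assign to a reduced word $g=u_{i_1}^{n_1}\cdots u_{i_l}^{n_l}$ the weight $w(g)=r_{i_1}\cdots r_{i_l}$, with $w(e)=1$. Then
$$\sum_gw(g)^2\le\sum_{l\ge0}\Big(\sum_it_i\Big)^l<\infty .\tag{2}$$
On $\ell^2(\Gamma)$, let $W|g\rangle=w(g)|g\rangle$ and let $\lambda$ be the left regular representation. Define a non-unitary representation, initially on finitely supported vectors, by
$$L(s)=W^{-1}\lambda(s)W,\qquad L(s)|g\rangle=\frac{w(g)}{w(sg)}\,|sg\rangle .$$

**Lemma 4.1.** *Each $L(s)$ is bounded. The idempotents $P^i_a=L(\Pi^i_a)$ satisfy $\|P^i_a-P^{i\,\dagger}_a\|\le t_i^{-1/2}$.*

*Proof.* Fix $i$ and omit it from the notation. The space $\ell^2(\Gamma)$ is an orthogonal sum of blocks spanned by $|g\rangle,|ug\rangle,\dots,|u^{k-1}g\rangle$, where $g$ does not begin with a power of $u$.

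On each block, $W$ is proportional to $\operatorname{diag}(1,r,\dots,r)$. Also, $\lambda(\Pi_a)=|f\rangle\langle f|$ for a vector $f$ whose components have modulus $k^{-1/2}$. Hence
$$\|P_a\|^2=\|W^{-1}f\|^2\|Wf\|^2=\frac{1}{k^2}\Big(1+\frac{(k-1)^2}{t}\Big)(1+t)\le1+\frac1t .$$
Relative to its range and the orthogonal complement, a nonzero bounded idempotent has the form
$$P=\begin{pmatrix}\mathbb 1&T\\0&0\end{pmatrix},\qquad\|P-P^\dagger\|=\|T\|,\qquad\|P\|^2=1+\|T\|^2.\tag{3}$$
This gives the stated bound. Finally, $L(u)$ is a linear combination of the $P_a$, so it is bounded. ∎

**Example.** When $k_i=2$, the observable $L(u_i)$ is a direct sum of the Hatano–Nelson dimers $\begin{pmatrix}0&r_i\\ r_i^{-1}&0\end{pmatrix}$. Each observable has the real spectrum $\{\pm1\}$ and is similar to a Hermitian operator. △

### 4.2 Construction of the Metric

Let $\mathcal G$ be a finite direct product of groups of the above kind, with the product weight. Its representation $L$ is the tensor product of those of the factors.

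Let $\rho$ be a unitary representation of $\mathcal G$ on $\mathcal K$. Let $\mathcal K_0\subseteq\mathcal K$ be a closed subspace whose translates under $\rho$ span a dense subspace. For $\epsilon>0$, define
$$\Omega:\ell^2(\mathcal G)\otimes\mathcal K_0\to\mathcal K\oplus\big(\ell^2(\mathcal G)\otimes\mathcal K_0\big),$$
$$\Omega(|g\rangle\otimes v)=w(g)\big(\rho(g)v\ \oplus\ \epsilon\,|g\rangle\otimes v\big).\tag{4}$$

**Lemma 4.2.** *The operator $\eta=\Omega^\dagger\Omega$ is a metric. There is an isometry $Y:\mathcal K\to\mathcal H_\eta$ with the following properties.*

1. *For every Hermitian $z\in\mathbb C[\mathcal G]$, the operator $L(z)\otimes\mathbb 1$ is quasi-Hermitian, and $(L(z)\otimes\mathbb 1)Y=Y\rho(z)$.*
2. *If $\mathcal K_0=\mathcal K$ and a bounded Hermitian $F$ commutes with $\rho$, then $\mathbb 1\otimes F$ is quasi-Hermitian, and $(\mathbb 1\otimes F)Y=YF$.*

*Proof.* The first component of $\Omega$ is bounded, by (2) and the Cauchy–Schwarz inequality. The second component is $\epsilon W\otimes\mathbb 1$, which is bounded and injective. Thus $\eta$ is a metric.

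Evaluating on $|g\rangle\otimes v$ gives
$$\Omega\,(L(s)\otimes\mathbb 1)=\big(\rho(s)\oplus(\lambda(s)\otimes\mathbb 1)\big)\,\Omega .\tag{5}$$
In the second case, we also have $\Omega(\mathbb 1\otimes F)=(F\oplus(\mathbb 1\otimes F))\Omega$. Whenever $\Omega O=h\Omega$ with $h$ Hermitian, $\eta O=\Omega^\dagger h\Omega$ is Hermitian. This proves both quasi-Hermiticity claims.

The first component of $\Omega$ extends to a contraction $S:\mathcal H_\eta\to\mathcal K$. It has dense range by the assumption on $\mathcal K_0$. It intertwines each of the Hermitian operators in question on $\mathcal H_\eta$ with its Hermitian counterpart on $\mathcal K$. Consequently, $S^\dagger S$ commutes with those operators, and the partial isometry in the polar decomposition of $S$ intertwines them too. Its adjoint is the isometry $Y$. ∎

### 4.3 Results

**Theorem 4.3.** *In every scenario the following hold.*

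1. *$\hat C_{qh}=C_{qc}$. If Alice has $m$ questions, every $p\in C_{qc}$ is realized with Hermitian measurements for Bob and non-Hermiticity at most $\sqrt{m+1}$.*
2. *Every $p$ in the relative interior of $C_{qc}$ is realized with a trace-class metric and a proper state that is a product vector. The measurements and the product vector, up to normalization, do not depend on $p$.*

*Moreover, there is one trace-class metric $\eta$ on $\ell^2\otimes\ell^2$ such that*
$$\omega_\eta(G)=\omega_{\rm co}(G)\quad\text{for every game }G .$$

*Proof.* Let $\Gamma_A$ and $\Gamma_B$ have one cyclic factor per question, whose order is the number of answers.

1. Realize $p$ by commuting measurements $E^x_a,F^y_b$ and a unit vector $\phi\in\mathcal K$. Take $\mathcal G=\Gamma_A$, $t_x=1/(m+1)$, $\rho(\Pi^x_a)=E^x_a$ and $\mathcal K_0=\mathcal K$. By Lemma 4.2, $L(\Pi^x_a)$ and $F^y_b$ are local measurements on $\ell^2(\Gamma_A)\otimes\mathcal K$, and the state $Y\phi$ produces $p$. Lemma 4.1 bounds the non-Hermiticity. The reverse inclusion is (1).

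2. Let $p_0\in C_{qc}$ be the correlation of independent, uniformly random answers. For small $\epsilon>0$, the point $p'=p+\epsilon^2(p-p_0)$ lies in $C_{qc}$. Realize $p'$ by a representation $\rho$ of $\mathcal G=\Gamma_A\times\Gamma_B$ with a cyclic unit vector $\phi$, and take $\mathcal K_0=\mathbb C\phi$. The metric acts on $\ell^2(\Gamma_A)\otimes\ell^2(\Gamma_B)$, and its matrix elements are
$$\langle g|\eta|g'\rangle=w(g)w(g')\Big(\langle\phi|\rho(g^{-1}g')\phi\rangle+\epsilon^2\langle g|g'\rangle\Big),\qquad g,g'\in\mathcal G.\tag{6}$$
Its trace is $(1+\epsilon^2)\sum_gw(g)^2$, which is finite. Take the proper state $(1+\epsilon^2)^{-1/2}|e\rangle\otimes|e\rangle$. By (4) and (5), its correlation is $(p'+\epsilon^2p_0)/(1+\epsilon^2)=p$.

For the last claim, let every order $k\ge2$ occur infinitely often among the $k_i$, and put $\mathcal G=\Gamma\times\Gamma$. The full group $C^*$-algebra $C^*(\mathcal G)$ is separable, so it has a faithful state. Let $(\rho,\phi)$ be its GNS representation, which is faithful, and define $\eta$ by (6) with $\epsilon=1$.

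Given $G$, assign distinct generators of the appropriate orders to each player's questions. Define the positive element
$$z=\sum\mu(x,y)V(a,b|x,y)\,\Pi^x_a\otimes\Pi^y_b .$$
Unused generators can be represented trivially, so the norm of $z$ in $C^*(\mathcal G)$ is $\omega_{\rm co}(G)$. By faithfulness, $\|\rho(z)\|=\omega_{\rm co}(G)$. The states $Yv$, for unit vectors $v\in\mathcal K$, therefore have values approaching $\omega_{\rm co}(G)$. ∎

The second part and the last claim hold for any number of players, with the same proof and one factor of $\mathcal G$ per player.

**Corollary 4.4.** *There is a game with $\omega_{\rm ten}(G)\le1/2$ that a quasi-Hermitian tensor product strategy wins with certainty. Proper states win it with probability arbitrarily close to one.*

*Proof.* Combine Theorem 4.3 with Theorem 2.4(1). ∎

An explicit separating game, with a much smaller gap, is given in [12]. Theorem 4.3 applies to it as well.

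The upper bound on the metric is just as essential as the lower bound. For a self-adjoint $\Theta\ge c>0$, take the physical Hilbert space to be $\operatorname{Dom}(\Theta^{1/2})$, with norm $\|\Theta^{1/2}\psi\|$. Local measurements are required to preserve this space and to be Hermitian on it.

**Corollary 4.5.** *Every $p\in C_{qc}$ is realized by a possibly unbounded metric $\Theta\ge c>0$, with bounded local measurements and a state in $\mathcal H_A\otimes\mathcal H_B$.*

*Proof.* Take a strategy for $p$ from Theorem 4.3 and set $\Theta=\eta^{-1}$. The adjoint of $\hat O\eta^{1/2}=\eta^{1/2}O$ is $O^\dagger\eta^{1/2}=\eta^{1/2}\hat O$. Thus $\Theta^{1/2}$ is a unitary from $\operatorname{Dom}(\Theta^{1/2})$ onto $\mathcal H$ that carries $O^\dagger$ to $\hat O$. The adjoints of the original idempotents are therefore local measurements for $\Theta$, and they give the same correlations. ∎

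### 4.4 Factors of Types II and III

In the Hermitian tensor product model, the two parties are separated by a type I factor. No such restriction survives for general metrics. The kernel computation below adapts the Murray–von Neumann argument that a factor and its commutant are algebraically independent [20].

**Theorem 4.6.** *Let $\mathcal M\subseteq\mathcal B(\mathcal K)$ be a factor. There is a metric on some $\mathcal H_A\otimes\mathcal K$ for which $\mathcal H_\eta\cong\mathcal K\otimes\mathcal L$, with $\mathcal L\neq0$. Under this identification, families of local quasi-Hermitian observables of Alice and Bob generate $\mathcal M\otimes\mathbb 1$ and $\mathcal M'\otimes\mathbb 1$, respectively.*

*Proof.* Choose countably many projections $E_i$ generating $\mathcal M$. Take $k_i=2$ and $\rho(u_i)=2E_i-\mathbb 1$. By (2), the map $J|g\rangle=w(g)\rho(g)$ is bounded from $\ell^2(\Gamma)$ to $\mathcal M$. It satisfies $J(L(s)c)=\rho(s)J(c)$, so $L$ descends to the Hilbert space $\mathcal H_A=\ell^2(\Gamma)/\ker J$.

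Again by (2), $\tilde J(c\otimes v)=J(c)v$ is bounded on $\ell^2(\Gamma)\otimes\mathcal K$. Choose a strongly dense sequence $b_j$ in the unit ball of $\mathcal M$, and define
$$\Omega\zeta=\sum_{j\ge1}2^{-j}\,\tilde J(\mathbb 1\otimes b_j)\zeta\otimes|j\rangle\ \in\ \mathcal K\otimes\ell^2 .$$
The kernel of $\Omega$ consists of those $\zeta$ with $\tilde J(\mathbb 1\otimes b)\zeta=0$ for all $b\in\mathcal M$. It is invariant under $\mathbb 1\otimes\mathcal M$ and $\mathbb 1\otimes\mathcal M'$, which together generate $\mathbb 1\otimes\mathcal B(\mathcal K)$. Hence it has the form $\mathcal N\otimes\mathcal K$, and evaluating on product vectors gives $\mathcal N=\ker J$.

Thus $\Omega$ descends to an injective map on $\mathcal H_A\otimes\mathcal K$. Put $\eta=\Omega^\dagger\Omega$ there. The map $\Omega$ intertwines $L(u_i)\otimes\mathbb 1$ with $\rho(u_i)\otimes\mathbb 1$. For $F\in\mathcal M'$, it intertwines $\mathbb 1\otimes F$ with $F\otimes\mathbb 1$. The closure of its range, which is unitarily identified with $\mathcal H_\eta$, is therefore invariant under $\mathcal B(\mathcal K)\otimes\mathbb 1$. It follows that this closure equals $\mathcal K\otimes\mathcal L$ for some $\mathcal L\neq0$. ∎

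## 5 Weak Non-Hermiticity

This section determines how much non-Hermiticity an advantage requires. Fix a scenario and define
$$\Delta(\delta)=\sup\big\{\omega(G;p)-\omega_{\rm ten}(G)\big\}.$$
The supremum runs over all games in the scenario and all correlations $p$ of strategies with non-Hermiticity at most $\delta$. The metric is unrestricted.

Consider the distance
$$d(p,q)=\max_{x,y}\sum_{a,b}\big(p(a,b|x,y)-q(a,b|x,y)\big)_+ ,$$
which is the largest total variation distance over pairs of questions. It equals $\max_G[\omega(G;p)-\omega(G;q)]$. The arrays $\mu V$ form a compact convex set, so the minimax theorem gives
$$\Delta(\delta)=\sup_p\,d(p,C_{qa}).\tag{7}$$

**Theorem 5.1.**

1. *In every scenario with at most $k$ answers per question, $\Delta(\delta)\le k^2\delta^2$.*
2. *There are a scenario and a constant $c>0$ such that $\Delta(\delta)\ge c\,\delta^2$ for all $0<\delta\le1$. This is achieved with a metric independent of $\delta$ and with Hermitian measurements for Bob.*

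### 5.1 Proof of the Upper Bound

Assume $\delta\le1$, since otherwise the bound is trivial. Put $\gamma=\delta^2/4$, and pad each measurement with zero operators so that it has $k$ outcomes. By (3), every idempotent in the strategy satisfies $\operatorname{Re}P\ge-\gamma$ and $\|\operatorname{Im}P\|\le\delta/2$. Hence
$$M^x_a=\frac{\operatorname{Re}P^x_a+\gamma}{1+k\gamma},\qquad N^y_b=\frac{\operatorname{Re}Q^y_b+\gamma}{1+k\gamma}$$
are POVMs in the original inner products. Expanding and discarding negative terms,
$$\operatorname{Re}(P\otimes Q)=\operatorname{Re}P\otimes\operatorname{Re}Q-\operatorname{Im}P\otimes\operatorname{Im}Q\le(1+k\gamma)^2M\otimes N+\gamma^2+\gamma .$$
The operator $O=\sum\mu V\,P^x_a\otimes Q^y_b$ is quasi-Hermitian, and
$$\operatorname{Re}O\le(1+k\gamma)^2\omega_{\rm ten}(G)+k^2\gamma(1+\gamma)\le\omega_{\rm ten}(G)+k^2\delta^2 .$$
The last step uses $\omega_{\rm ten}\le1$, $k\ge2$ and $\gamma\le1/4$. By Lemma 2.2, the same bound holds for the expectation value of $O$ in every state of $\mathcal H_\eta$. ∎

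### 5.2 Proof of the Lower Bound

The idea is to let a strongly non-Hermitian measurement control a small rotation of a qubit observable. A Hermitian simulation of the resulting correlation can then be rescaled to simulate the original one.

**The strategy.** By Theorem 2.4(2), choose a synchronous $p\in C_{qc}$, with $m$ questions and answers $1,\dots,k$, such that $d_0=d(p,C_{qa})>0$. Write $p(a|x)=p(a,a|x,x)$, which is the marginal of either player. Realize $p$ by Theorem 4.3(1), with measurements $P^x_a$ and $Q^y_b$.

Give each player an additional qubit, with the two qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. Use the metric $\eta\otimes\mathbb 1$. Let $X,Z$ be Pauli matrices, and put
$$s=\frac{\delta}{\sqrt{m+1}},\qquad\sigma=\sqrt{1-s^2}\,Z-sX .$$
Both $\sigma$ and $\sigma+2sX$ are involutions. Alice's questions are $0$ and the pairs $(x,a)$. She measures the involutions
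$$A_0=\mathbb 1\otimes\sigma,\qquad A_{xa}=A_0+2s\,P^x_a\otimes X .$$
Bob measures $B_0=\mathbb 1\otimes\sigma$ on question $0$. On question $y$, he uses the projections $F^y_{b\pm}=Q^y_b\otimes(\mathbb 1\pm X)/2$. Put $B_{yb}=F^y_{b+}-F^y_{b-}$.

The non-Hermiticity is at most $s\sqrt{m+1}=\delta$. The resulting correlation $p_s$ satisfies
$$\begin{aligned}
\langle A_0B_0\rangle&=1,&\langle A_{xa}B_0\rangle&=1-2s^2p(a|x),\\
\langle B_{xa}^2\rangle&=p(a|x),&\langle(A_{xa}-A_0)B_{yb}\rangle&=2s\,p(a,b|x,y).
\end{aligned}\tag{8}$$

**Rescaling a simulation.** Suppose a Hermitian tensor product strategy with state $\phi$ has a correlation within distance $u^2s^2$ of $p_s$, where $0<u\le1$. From now on, $A$, $B$ and $F$ denote the operators of this strategy.

Probabilities differ from those of $p_s$ by at most $u^2s^2$. Expectations of $[-1,1]$-valued functions differ by at most $2u^2s^2$. The first line of (8) gives
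$$\|(A_0-B_0)\phi\|^2\le4u^2s^2,\qquad\|(A_{xa}-B_0)\phi\|^2\le4s^2\big(p(a|x)+u^2\big).$$
Define Hermitian operators on Alice's space by $D_{xa}=(A_{xa}-A_0)/2s$. The triangle inequality and the second line of (8) give
$$\|D_{xa}\phi\|\le\sqrt{p(a|x)}+2u,\qquad\|B_{xa}\phi\|^2\le p(a|x)+u^2,$$
$$\langle D_{xa}B_{yb}\rangle\ge p(a,b|x,y)-2u^2.\tag{9}$$
Taking $(y,b)=(x,a)$ in (9), we obtain
$$\|(D_{xa}-B_{xa})\phi\|^2\le4u+9u^2\le16u.\tag{10}$$

**Rounding.** Put $\bar D_x=\sum_aaD_{xa}$ and $\bar B_x=\sum_aaB_{xa}$. These operators commute, and (10) gives $\|(\bar D_x-\bar B_x)\phi\|\le4k^2\sqrt u$. The operator $\bar B_x$ takes the value $\pm a$ on the range of $F^x_{a\pm}$.

Let Alice measure $\bar D_x$ and round the result to a nearest element of $\{\pm1,\dots,\pm k\}$. Denote the corresponding projections by $E^x_{a\pm}$. By Chebyshev's inequality, her result differs from the value of $\bar B_x$ with probability at most $64k^4u$. With $\tilde D_{xa}=E^x_{a+}-E^x_{a-}$, it follows that
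$$\|(\tilde D_{xa}-B_{xa})\phi\|\le16k^2\sqrt u,\qquad\|(\tilde D_{xa}-D_{xa})\phi\|\le20k^2\sqrt u .$$

Now let both players discard their signs. This defines $q\in C_{qs}$ in the original scenario. By (9),
$$q(a,b|x,y)\ge\langle\tilde D_{xa}B_{yb}\rangle\ge p(a,b|x,y)-22k^2\sqrt u .$$
Therefore $d_0\le d(p,q)\le22k^4\sqrt u$.

No such simulation can exist for $u<(d_0/22k^4)^2$. Since $C_{qs}$ is dense in $C_{qa}$,
$$d(p_s,C_{qa})\ge\Big(\frac{d_0}{22k^4}\Big)^4\frac{\delta^2}{m+1}.$$
Equation (7) completes the proof. ∎

## 6 Synchronous Correlations

This section shows that the completion in Theorem 4.3(1) cannot be omitted. Kim, Paulsen and Schafhauser proved that synchronous correlations in $C_{qs}$ belong to $C_q$ [11, Thm. 3.10]. The next theorem extends this to $C_{qh}$. Their Schmidt decomposition is replaced by the spectral decomposition of a non-Hermitian reduced density operator.

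**Theorem 6.1.** *A synchronous correlation belongs to $C_{qh}$ if and only if it belongs to $C_q$.*

*Proof.* One direction follows by taking $\eta=\mathbb 1$. For the other, let a proper state $\psi$ produce a synchronous $p$, and put $\chi=\eta\psi$.

Synchronicity says that $(P^x_a\otimes\mathbb 1-\mathbb 1\otimes Q^x_a)\psi$ has zero $\eta$-norm. Since $\eta$ is injective,
$$(P^x_a\otimes\mathbb 1)\psi=(\mathbb 1\otimes Q^x_a)\psi,\qquad(P^{x\,\dagger}_a\otimes\mathbb 1)\chi=(\mathbb 1\otimes Q^{x\,\dagger}_a)\chi .$$
Define the trace-class operator $T=\operatorname{Tr}_B|\psi\rangle\langle\chi|$. For every bounded $O$ on $\mathcal H_A$,
$$\operatorname{Tr}(TOP^x_a)=\langle\chi|(O\otimes Q^x_a)\psi\rangle=\operatorname{Tr}(TP^x_aO).$$
Thus $T$ commutes with every $P^x_a$, and $p(a,b|x,y)=\operatorname{Tr}(TP^x_aP^y_b)$.

Let $R$ be the representation of $\mathbb C[\Gamma_A]$ given by $R(\Pi^x_a)=P^x_a$, and set $\tau(z)=\operatorname{Tr}(TR(z))$. This is a vector state of the unitary representation on $\mathcal H_\eta$, so it extends to a state on $C^*(\Gamma_A)$.

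Let $\nu_j$ be the distinct nonzero eigenvalues of $T$, with generalized eigenspaces $\mathcal E_j$. These spaces are finite-dimensional and invariant under $R$. Three standard facts about trace-class operators will be used [21, Chs. I–III]:

- The sum $\sum_j|\nu_j|\dim\mathcal E_j$ is finite.
- The operator induced by $T$ on $\mathcal H_A/\mathcal E$ is quasinilpotent, where $\mathcal E$ is the closed span of the $\mathcal E_j$.
- A quasinilpotent trace-class operator has trace zero (Lidskii's theorem).

Since $R(z)$ commutes with $T$, the operator induced by $TR(z)$ on the quotient is also quasinilpotent, so it has trace zero. On $\mathcal E_j$, the operator $(T-\nu_j)R(z)$ is nilpotent. Computing the trace on $\mathcal E$ in an orthonormal basis adapted to the chain $\mathcal E_1\subset\mathcal E_1+\mathcal E_2\subset\cdots$ gives
$$\tau(z)=\sum_j\nu_j\operatorname{Tr}\big(R(z)|_{\mathcal E_j}\big).$$

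Any slice $\eta_v$ defines an inner product in which $R|_{\mathcal E_j}$ is unitary. Decomposing into irreducible representations and collecting terms,
$$\tau=\sum_\kappa c_\kappa\operatorname{tr}_\kappa,\qquad\sum_\kappa|c_\kappa|<\infty .$$
Here the $\kappa$ are inequivalent finite-dimensional irreducible unitary representations, and $\operatorname{tr}_\kappa$ are their normalized traces. By continuity, the identity holds on all of $C^*(\Gamma_A)$.

Fix $\kappa_0$ and a finite set $\mathcal S$ of these representations containing it. The algebra $C^*(\Gamma_A)$ maps onto the direct sum of the corresponding matrix algebras. Hence there is an element $0\le z\le1$ with $\kappa_0(z)=\mathbb 1$ and $\kappa(z)=0$ for all other $\kappa\in\mathcal S$. Then
$$\tau(z)\ge0,\qquad|\tau(z)-c_{\kappa_0}|\le\sum_{\kappa\notin\mathcal S}|c_\kappa| .$$
Enlarging $\mathcal S$ shows that $c_{\kappa_0}\ge0$. Also, $\sum_\kappa c_\kappa=\tau(1)=1$.

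Each correlation $\operatorname{tr}_\kappa(\Pi^x_a\Pi^y_b)$ lies in $C_q$, since a maximally entangled state realizes it. A convex subset of $\mathbb R^n$ contains all convergent countable convex combinations of its points [22]. Therefore $p\in C_q$. ∎

**Corollary 6.2.** *Neither $C_{qa}\subseteq C_{qh}$ nor $C_{qh}\subseteq C_{qa}$ holds in general. In particular, $C_{qh}$ can be a proper dense subset of $C_{qc}$.*

*Proof.* The first inclusion fails by Theorems 2.4(3) and 6.1. The set $C_{qh}$ is dense in $C_{qc}$ by Theorem 4.3(2), so the second inclusion fails by Theorem 2.4(1). ∎

## 7 Conclusions

Two themes emerge from these results.

- The restriction that a tensor product places on correlations depends on the regularity of the metric. Metrics that are bounded below or have finite Schmidt rank give exactly $C_{qs}$. General metrics give exactly $C_{qc}$. Bounds valid for all commuting operators, such as Tsirelson's bound for the CHSH game, remain intact.
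- Given the freedom to choose the metric, the advantage is controlled by the non-Hermiticity of the measurements. It is at most quadratic, and in a suitable fixed scenario it is present at every nonzero strength.

Three questions remain open.

- Which non-synchronous points on the boundary of $C_{qc}$ are realized by proper states?
- Can the non-Hermiticity $\sqrt{m+1}$ in Theorem 4.3 be replaced by a bound that is independent of the number of questions?
- The metrics here were constructed from measurements. Does a physically motivated Hamiltonian select a metric whose correlations leave $C_{qa}$?
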